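\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\let\C\relax
\newcommand{\C}{\mathbf{C}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\p}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\Fd}{\mathfrak{d}}
\newcommand{\Ft}{\widetilde{\mathfrak{d}}}
\newcommand{\Fm}{\mathfrak{m}}
\newcommand{\dpath}{d_{\mathrm{path}}}
\newcommand{\ddbl}{d_{\mathrm{dbl}}}
\newcommand{\dsle}{d_{\mathrm{SLE}}}
\newcommand{\cle}{$\mathrm{CLE}_{\kappa'}$}
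\newcommand{\sle}{$\mathrm{SLE}_{\kappa'}$}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Uniqueness of the CLE metric by differentiation]{Uniqueness of the geodesic metric on non-simple conformal loop ensemble gaskets by differentiation along geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\parindent 0pt
\setlength{\parskip}{0.2cm}
\setcounter{tocdepth}{1}

\begin{abstract}
Miller and Yuan proved that for $\kappa'\in(4,8)$ the gasket of a conformal loop ensemble (\cle{}) carries, up to a constant factor, only one geodesic metric that is Markovian and translation invariant, and that this metric is determined by the loops and scale covariant. We give a simpler proof. By differentiating one such metric along the geodesics of another, we show directly that any two of them are ordered. The argument needs no ball crossing estimate, no optimal bi-Lipschitz constants, no preliminary comparison of scaling constants, and no coupling with the Gaussian free field.
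\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}

The conformal loop ensembles \cite{She09,SW12} are the loop analogues of the Schramm--Loewner evolution \cite{Sch00}. For $\kappa'\in(4,8)$ the loops of a \cle{} touch themselves and one another, and the gasket that they leave is the continuum model for a critical percolation or FK cluster. Ambrosio, Miller and Yuan \cite{AMYb} constructed geodesic metrics on this gasket as subsequential limits. Miller and Yuan \cite{MY} then showed that a short list of axioms characterizes the metric. For $\kappa'=6$ it has since been identified as the scaling limit of the chemical distance in critical percolation \cite{DMMY}.

This paper gives a simpler proof of the characterization. The axioms are preserved when a metric is multiplied by a constant. It is therefore enough to prove that, of any two metrics satisfying them, one lies below the other.

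\subsection{Setup}

We use the setting of \cite{MY}. Fix $\kappa'\in(4,8)$. Take a nested \cle{} $\Gamma_\D$ in the unit disk, conditioned so that its outermost loop $\CL$ around $0$ does not touch $\partial\D$. Write $C$ for the set of points surrounded by $\CL$, $\Gamma_C$ for the loops inside $\CL$, and $\Gamma=\{\CL\}\cup\Gamma_C$.

A path is \emph{admissible} if it crosses no loop, and $\dpath(x,y)$ is the infimum of the Euclidean diameters of admissible paths from $x$ to $y$. The \emph{gasket} $\Upsilon$ is the $\dpath$-completion of the set of points of $C$ that are neither on nor inside a loop of $\Gamma_C$. It is compact \cite{AMYb} and projects onto a compact subset of $\D\setminus\{0\}$. We leave the projection out of the notation.

For $U$ open and simply connected, $\Gamma_{U^*}$ denotes the loops of $\Gamma_C$ that stay in $U$. Removing the other loops of $\Gamma_C$ and their insides from $U\cap C$ leaves a set $U^*$, which carries its own path metric. Given $\Gamma\setminus\Gamma_{U^*}$, the loops $\Gamma_{U^*}$ form independent copies of \cle{} in the components of $U^*$ \cite[Lemma~3.2]{GMQ}.

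\subsection{Geodesic \texorpdfstring{\cle{}}{CLE} metrics}

Let $\Fd$ be a random metric on $\Upsilon$ which is continuous with respect to $\dpath$, and write $L(\gamma)$ for the $\Fd$-length of a path. We assume that any $x,y\in\Upsilon$ are joined by an admissible path of length $\Fd(x,y)$. The \emph{internal metric} $\Fd^U(x,y)$ is the infimum of $L$ over admissible paths from $x$ to $y$ in $U$. As $\Fd^U$ lives on the gasket of $\Gamma_{U^*}$, its law always means its joint law with $\Gamma_{U^*}$.

\begin{definition}
We call $\Fd$ a \emph{weak geodesic \cle{} metric} if the following hold for every open, simply connected $U$.

\textbf{Markovian property:} Given $\Gamma\setminus\Gamma_{U^*}$ and $\Fd^{\C\setminus\overline U}$, the law of $\Fd^U$ is a measurable function of $U^*$.

\textbf{Translation invariance:} The resulting kernel for $U+z$ is the translate by $z$ of the kernel for $U$.
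\end{definition}

\begin{definition}
We call $\Fd$ a \emph{geodesic \cle{} metric} if there is $\alpha>0$ such that the following hold for every open, simply connected $U$.

\textbf{Locally determined:} $\Fd^U=F^U(U^*,\Gamma_{U^*})$ for a measurable function $F^U$.

\textbf{Translation invariance:} $F^{U+z}(\omega+z)(x+z,y+z)=F^U(\omega)(x,y)$ for each $z\in\C$.

\textbf{Scale covariance:} $F^{\lambda U}(\lambda\omega)(\lambda x,\lambda y)=\lambda^\alpha F^U(\omega)(x,y)$ for each $\lambda>0$.
\end{definition}

As in \cite{MY}, these identities are understood up to null sets. Weak geodesic \cle{} metrics exist by \cite[Theorem~1.17]{AMYb}.

\subsection{Main results}

The following two statements are Theorems~1.4 and~1.5 of \cite{MY}. Set
\[
\ddbl=2-\frac{(12-\kappa')(4+\kappa')}{8\kappa'}>0,\qquad \dsle=1+\frac{2}{\kappa'}.
\]

\begin{theorem}\label{th:unique}
All weak geodesic \cle{} metrics are geodesic \cle{} metrics, and any two geodesic \cle{} metrics agree up to a deterministic positive factor.
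\end{theorem}

\begin{theorem}\label{th:exponent}
The exponent $\alpha$ depends only on $\kappa'$ and lies in $[\ddbl\vee1,\dsle]$.
\end{theorem}

We deduce them from a comparison principle.

\begin{theorem}\label{th:order}
Let $\Fd,\Ft$ be weak geodesic \cle{} metrics that are conditionally independent given $\Gamma$. Then either $\Ft\le\Fd$ almost surely or $\Fd\le\Ft$ almost surely.
\end{theorem}

In \cite[Section~7]{MY}, further arguments lead from Theorem~\ref{th:unique} to conformal covariance and to metrics in general domains. We do not revisit those arguments.

\subsection{Relationship to other work}

\subsubsection{The proof of Miller and Yuan}
The only earlier proof of Theorem~\ref{th:unique} known to us is the one in \cite{MY}, which has four stages. Superpolynomial tail bounds and a resampling of the loops control distances across small balls. A lower bound obtained from flow lines of the Gaussian free field then gives bi-Lipschitz equivalence, for metrics with comparable scaling constants. A second flow line argument shows that the optimal bi-Lipschitz constants coincide. Finally, the assumption on the scaling constants is removed.

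We use no result of \cite{MY}, but we take several ideas from it. These are to force shortcuts at the points where loops touch, to sort the scales according to which metric is likely to be shorter, and to surround every point by good annuli.

Like \cite{MY}, we rely on the Markov theory of \cle{} from \cite{AMYa} and on the a priori estimates of \cite{AMYb}. The latter concern one metric at a time. We need them only in qualitative form (Proposition~\ref{pr:apriori}). In particular our lower bound comes from the non-degeneracy theorem of \cite{AMYb}, whereas \cite{MY} starts from the quantile estimates of that paper.

\subsubsection{Other uniqueness theorems}
Improving optimal bi-Lipschitz constants is the method of Gwynne and Miller for the Liouville quantum gravity metric \cite{GM21}, and a variant is used for the gasket measure in \cite{MY26}. Related uniqueness theorems for CLE are proved in \cite{MYres,KKMT}. The use of conditionally independent copies, and the derivation of scaling from uniqueness, follow \cite{GM20,GM21,MY}.

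\subsubsection{Porous measures}
Lemma~\ref{le:measure} is an elementary statement about measures in the plane. It is in the spirit of the averaging over scales used for porous measures and local entropy \cite{BS02,HS12}.

\subsection{Outline}

Section~\ref{se:prelim} collects the results that we quote. Let $t_j$ be the larger of the typical $\Fd$- and $\Ft$-distances at scale $2^{-j}$. Across a piece of gasket between two pinch points, the larger of the two distances is of order $t_j$. After exchanging the metrics, we may assume that at half of the scales the larger one is $\Fd$ with probability bounded below. In Section~\ref{se:good} we deduce that, at most of these scales around any point, every crossing of an annulus contains a segment of $\Fd$-length at least of order $t_j$ on which $\Ft$ does no worse than $\Fd$.

Section~\ref{se:order} is deterministic. A $\Fd$-geodesic might spend much more than $t_j$ in the ball inside the annulus, which would make the segment negligible. We show that this does not happen around \emph{almost every} point of the geodesic, using only bounds in annuli and H\"older continuity. Hence the $\Ft$-distance from the starting point has derivative at most $1$ along the geodesic. Section~\ref{se:end} derives Theorems~\ref{th:unique} and~\ref{th:exponent}.

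\section{Preliminaries}\label{se:prelim}

For a disk $B=B(z,r)$ we write $aB=B(z,ar)$. A disk is \emph{dyadic} if its center has dyadic rational coordinates and its radius is a power of $2$. Metrics are taken conditionally independent of $\Gamma_\D$ given $\Gamma$.

\subsection{Multichordal \texorpdfstring{\cle{}}{CLE}}

A \emph{marked domain} $\xi$ is a simply connected domain with $2N\ge0$ distinct marked prime ends. We use the Carath\'eodory topology on marked domains. Given a configuration of loops and chords with a distinguished gasket, its \emph{picture} in an open set $U$ consists of the loops and arcs in $U$ together with the part of the gasket in $U$.

\begin{proposition}[{\cite[Theorems~1.3, 1.6, 1.7 and Proposition~6.3]{AMYa}}]\label{pr:mcle}
\leavevmode
\begin{enumerate}[(i)]
\item For each planar pairing $\pi$ of the marked points of $\xi$, there is a unique law on chords realizing $\pi$ under which each chord, given the others, is an \sle{}. These laws are conformally invariant. If one end of a chord is revealed up to a stopping time, the rest has the law associated with the remaining marked domain. Adding independent nested copies of \cle{} in the complementary components defines $\p_\xi^\pi$.
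\item The multichordal \cle{} law $\p_\xi$ (we fix one exterior link pattern for each $N$) is a mixture of the $\p_\xi^\pi$. The weights are positive, conformally invariant and continuous in $\xi$. In $\D$, the law $\p_\xi$, and hence each $\p_\xi^\pi$, is weakly continuous in the marked points for the uniform distance between curves.
\item Distinguish the gasket of points connected to a given set $\CI$ of boundary arcs. If $\xi_n\to\xi$ and $U$ is compactly contained in $\xi$, then the law of the picture in $U$ under $\p_{\xi_n}$ converges in total variation to its law under $\p_\xi$.
\end{enumerate}
\end{proposition}

Let $4B\subseteq\D\setminus\{0\}$. Follow all loops of $\Gamma_\D$ from outside $3B$ until they hit $2B$. What remains is a marked domain $\xi_B$ between $2B$ and $3B$, in which the unfinished loops form chords with some pairing $\pi_B$. Let $\CF_B$ be generated by the explored part and $\pi_B$. It determines the event $\{\CL\subseteq\D\}$, the picture outside $3\overline B$, and the boundary arcs of $\xi_B$ to which $\Upsilon$ is attached. We call $B$ \emph{$s$-separated} if the distances between the marked points are at least $s$ times its radius. After rescaling, the marked domains of $s$-separated disks form a precompact family.

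\begin{proposition}[{\cite[Theorem~1.12 and Section~4]{AMYa}}]\label{pr:explore}
\leavevmode
\begin{enumerate}[(i)]
\item Given $\CF_B$, the unexplored part has law $\p_{\xi_B}^{\pi_B}$.
\item For each $\epsilon>0$ there is $s>0$ such that, with probability $1-O(8^{-n})$ locally uniformly in $z\in\D\setminus\{0\}$, all but $\epsilon n$ of the disks $B(z,2^{-j})$, $0\le j<n$, are $s$-separated.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{le:support}
Fix disjoint simple crosscuts of $\D$ realizing a pairing $\pi$ of marked points. Under $\p_\xi^\pi$, the chords lie in any given uniform neighborhood of these crosscuts with positive probability.
\end{lemma}

\begin{proof}
For one chord this is the support theorem for SLE \cite{TY20}; see also \cite[Section~2]{MW17}. In general, choose a chord joining adjacent marked points. Given the others, it stays near its boundary arc with positive probability. Given this chord, the others then follow their crosscuts with positive probability, by induction. Finally resample the first chord.
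\end{proof}

\subsection{Necks}

Let $O$ be a dyadic disk. A \emph{strand} of $O$ is a maximal arc in $O$ of a loop that leaves $O$, provided that this arc meets $\frac12O$. There are finitely many strands, and we number them by the positions of their endpoints on $\partial O$. Two strands have two arcs of $\partial O$ between them. A \emph{traversal} of the pair is a path in $\Upsilon\cap\overline O$ joining these arcs. The pair is a \emph{neck} if it has a traversal and the strands meet in $\frac12O$.

\begin{proposition}\label{pr:necks}
The following hold almost surely.
\begin{enumerate}[(i)]
\item No point is visited three times by the loops, and the strands of a neck meet at infinitely many points of $\frac12O$.
\item For each dyadic disk $B$ with $\overline B\subseteq\D$ there are finitely many necks, in disks $O\subseteq B$, such that every simple path in $\Upsilon$ crossing $B\setminus\frac12B$ contains a traversal of one of them.
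\end{enumerate}
\end{proposition}

Part (i) consists of standard properties of \sle{} (see \cite{MW17}), which pass to strands by Proposition~\ref{pr:mcle}(i). Part (ii) restates \cite[Lemma~5.14]{AMYa}, by which the two boundary circles are separated in the gasket by finitely many points where two arcs of loops touch. Indeed, take a small disk $O$ around each of these points. A simple path that passes from one side of the point to the other is confined between the two strands while it is in $O$.

\subsection{Locality and rescaling}

Let $\omega_B$ be the picture of $(\Gamma_\D,\Upsilon)$ in a disk $B$, translated and scaled to the unit disk. It determines $(B^*,\Gamma_{B^*})$. Disintegrating the axioms over $\Gamma_{B^*}$ gives, for each $r>0$, a kernel $K_r$ such that for every $B$ of radius $r$,
\begin{equation}\label{eq:local}
\text{the law of $\Fd^B$ given $\Gamma_\D$ and $\Fd^{\C\setminus\overline B}$ is $K_r(\omega_B,\cdot)$.}
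\end{equation}
In particular, the internal metrics of disks with disjoint closures are conditionally independent given $\Gamma_\D$. The same statements hold for a conditionally independent pair of metrics, with the product kernel.

\begin{lemma}\label{le:scaling}
For $\lambda\in(0,1)$, the law of $\lambda\Gamma$ is absolutely continuous with respect to that of $\Gamma$, with a density that depends only on $\CL$.
\end{lemma}

\begin{proof}
Given the outer loop, the two laws agree. Write $\CL_V$ for the outermost loop around $0$ of a \cle{} in $V$, and let $A$ be a null set for $\CL_\D$. Consider the branch towards $0$ of the exploration tree \cite{She09}. With positive probability it goes to $\lambda\partial\D$, follows this circle as closely as we like, and closes up in the orientation that creates no loop around $0$ \cite[Lemmas~2.3 and~2.5]{MW17}. The loops in the enclosed domain $V$ then form a \cle{}, so $A$ is null for $\CL_V$ for almost every such $V$. Choose such domains $V_n\to\lambda\D$. For $\lambda'<\lambda$, the event $\{\CL_V\in A,\ \CL_V\subseteq\lambda'\D\}$ is determined by the picture in $\lambda'\D$. By Proposition~\ref{pr:mcle}(iii) it is null for $V=\lambda\D$. Let $\lambda'\uparrow\lambda$.
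\end{proof}

We can therefore sample the metric on $\lambda\Gamma$ and put $\Fd_\lambda(x,y)=\Fd(\lambda x,\lambda y;\lambda\Gamma)$. Weighting by a function of $\CL$ does not change the conditional laws in the axioms. So $\Fd_\lambda$ is a weak geodesic \cle{} metric, and its kernel at radius $r$ is $K_{\lambda r}$.

\subsection{A priori estimates}

In \cite[Section~3.1]{AMYb} a metric is normalized by the median of a certain distance between intersection points. Let $\Fm(\lambda)\in(0,\infty)$ be this median for $\Fd_\lambda$.

\begin{proposition}[\cite{AMYb}]\label{pr:apriori}
Let $\Fd$ be a weak geodesic \cle{} metric.
\begin{enumerate}[(i)]
\item Almost surely $\Fd$ is H\"older continuous with respect to $\dpath$, with a deterministic positive exponent.
\item For $a<\ddbl$ and $b>\dsle$ there is $c>0$ with $c\lambda^b\le\Fm(\lambda r)/\Fm(r)\le c^{-1}\lambda^a$ for all $\lambda,r\in(0,1]$.
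\item For each $\rho>0$ and each $c>0$ respectively,
\begin{gather*}
\lim_{c\to0}\ \sup_{\lambda\le1}\ \p\Big[\inf_{\dpath(x,y)\ge\rho}\Fd_\lambda(x,y)\le c\,\Fm(\lambda)\Big]=0,\\
\lim_{\rho\to0}\ \sup_{\lambda\le1}\ \p\Big[\sup_{\dpath(x,y)\le\rho}\Fd_\lambda(x,y)> c\,\Fm(\lambda)\Big]=0.
\end{gather*}
\end{enumerate}
\end{proposition}

For (i) see \cite[Corollary~5.19]{AMYb}; (ii) is the scaling estimate for the medians proved there. Part (iii) is the main result of that paper (Theorem~1.12 and the accompanying non-degeneracy theorem): the normalized metrics of a good approximation scheme are tight, and their subsequential limits are continuous and positive off the diagonal. By (i), any sequence $\Fd_{\lambda_n}$ is a good approximation scheme in the sense of \cite[Definition~1.6]{AMYb}, once its terms are assigned approximation parameters that decrease fast enough.

\section{Good annuli}\label{se:good}

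In this section and the next, $\Fd$ and $\Ft$ are as in Theorem~\ref{th:order}. Fix $\zeta\in(0,\ddbl\wedge1)$ such that both are H\"older continuous with exponent $2\zeta$, and set
\[
t_j=\sup_{i\ge j}\,2^{\zeta(i-j)}\big(\Fm(2^{-i})\vee\widetilde\Fm(2^{-i})\big).
\]
By Proposition~\ref{pr:apriori}(ii),
\begin{equation}\label{eq:t}
t_{j+1}\le2^{-\zeta}t_j,\qquad t_{j+1}\asymp t_j\asymp\Fm(2^{-j})\vee\widetilde\Fm(2^{-j}).
\end{equation}
We say that a path has a \emph{$\tau$-shortcut in $U$} if it has a segment $\gamma'\subseteq U$, with endpoints $a,b$, such that
\[
L(\gamma')\ge\tau\vee\Ft^U(a,b).
\]
We omit $U$ when $U=\C$. Write $A_j(x)=B(x,2^{-j})\setminus B(x,2^{-j-1})$. This section proves the following statement, which is all that we will need about the joint law of the metrics.

\begin{proposition}\label{pr:good}
After exchanging $\Fd$ and $\Ft$ if necessary, the following holds. For each $\epsilon>0$ there are $M\ge1$ and a set $J\subseteq\N$ of upper density at least $1/2$ such that almost surely, for all large $n$ and all $x\in\Upsilon$, all but $\epsilon n$ of the indices $j<n$ are \emph{good for $x$}, meaning that:
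\begin{enumerate}[(a)]
\item $\Upsilon\cap A_j(x)$ is covered by $M$ sets, each of diameter at most $2^{-j}$ for $\dpath$ and at most $t_j$ for $\Fd$ and $\Ft$;
\item if $j\in J$, every simple path in $\Upsilon$ crossing $A_j(x)$ has a $(t_j/M)$-shortcut.
\end{enumerate}
\end{proposition}

\subsection{From finitely many disks to most scales}

A \emph{grid disk of level $j$} is a disk $B$ of radius $2^{-j}$ centered in $2^{-j-10}\Z^2$, with $100B\subseteq\D\setminus\{0\}$. Let $B_j(x)$ be the one whose center is obtained by rounding down the coordinates of $x$. Let $\omega'_B$ be the picture in the annulus $4B\setminus\frac18\overline B$, translated and scaled in the same way as $\omega_B$.

\begin{lemma}\label{le:scales}
For each $\epsilon>0$ there are $\delta>0$ and a finite set $\CB$ of grid disks with the following property. Let $f_j$ be $[0,1]$-valued functions such that $\E[f_j(\omega'_B)]\le\delta$ for all $B\in\CB$ and all large $j$. Let $E_B$ be events such that
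\begin{equation}\label{eq:product}
\p\Big[\bigcap_{j\in S}E_{B_j(x)}\,\Big|\,\Gamma_\D\Big]\le\prod_{j\in S}f_j(\omega'_{B_j(x)})
\end{equation}
for every $x$ and every finite set $S$ of levels with gaps at least $10$. Then almost surely, for all large $n$ and all $x\in\Upsilon$, at most $\epsilon n$ of the events $E_{B_j(x)}$, $j<n$, occur.
\end{lemma}

\begin{proof}
Take $s$ from Proposition~\ref{pr:explore}(ii) for $\epsilon/3$, and $\eta>0$ with $2\eta^{\epsilon/30}\le1/8$. Let $Q$ be a mixture, with positive weights, of the laws of $\omega'_B$ over all grid disks $B$. Fix $z$, and put $B_j=B_j(z)$ and $D_j=B(z,2^{3-j})$.

By Propositions~\ref{pr:explore}(i) and~\ref{pr:mcle}(ii)--(iii), there is a family of finite measures, precompact in total variation and depending only on $s$, with the following property. Whenever $D_j$ is $s$-separated, one of these measures dominates the law of $\omega'_{B_j}$ given $\CF_{D_j}$. The family is separable, so a single $Q$-null set carries all its singular parts with respect to $Q$. The conditional laws almost surely do not charge this set. The absolutely continuous parts have densities which are precompact in $L^1(Q)$, hence uniformly integrable. So there is $\delta>0$, independent of $z$ and $j$, such that for $[0,1]$-valued $f$,
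\[
Q(f)\le2\delta\quad\Longrightarrow\quad\E[f(\omega'_{B_j})\mid\CF_{D_j}]\le\eta\ \text{ when $D_j$ is $s$-separated}.
\]
Let $\CB$ carry weight at least $1-\delta$ in $Q$. Then $Q(f_j)\le2\delta$ for large $j$.

Both $\omega'_{B_j}$ and the separation of $D_j$ are $\CF_{D_{j+10}}$-measurable. Use \eqref{eq:product} and condition successively, starting with the smallest disk. For a set $S$ of large levels with gaps at least $10$, this gives
\[
\p[\text{for all $j\in S$, $D_j$ is $s$-separated and $E_{B_j}$ occurs}]\le\eta^{|S|}.
\]
The probability that $\epsilon n/3$ or more of the large levels $j<n$ have this property is therefore at most $2^n\eta^{\epsilon n/30}\le8^{-n}$. With Proposition~\ref{pr:explore}(ii), the conclusion fails at $z$ with probability $O(8^{-n})$. The disks $B_j(x)$, $j<n$, do not change when $x$ is rounded down to $2^{-n-10}\Z^2$. A union bound over $O(4^n)$ points and the Borel--Cantelli lemma give the claim on every compact subset of $\D\setminus\{0\}$.
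\end{proof}

\subsection{A reference law}

We now define one law on pictures which can be produced inside any neck. For a disk $B$ let $B^\circ=2^{-12}B$, so that distinct grid disks of the same level have disjoint $\overline{B^\circ}$. Use coordinates in which $B^\circ=B(0,2)$. A \emph{passage} of $B$ is a path in $\Upsilon\cap[-1,1]^2$ joining the vertical sides of this square.

Let $R=(-3,3)^2$, with its corners marked. Under $\p_\xi$, for $\xi$ near $R$, let $\Upsilon$ denote the gasket attached to the left arc. The pairing is \emph{horizontal} if the two upper marked points are joined. Under $\p_R$, define
\begin{gather*}
G=\big\{\text{the pairing is horizontal and }\Upsilon\cap\{|\re z|\le2\}\subseteq\{|\im z|\le1\}\big\},\\
\nu(f)=\E_R[f(\omega_{B^\circ})\one_G].
\end{gather*}

Fix a dyadic disk $O\subseteq\D\setminus\{0\}$ and two of its strands $\ell,\ell'$, specified by their numbers. Call a disk $B$ with $4B\subseteq\frac12O$ \emph{$s$-eligible} if
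\begin{itemize}
\item $B$ is $s$-separated, and
\item $\xi_B$ has a chord in $\ell$ and a chord in $\ell'$ which are not separated by another chord and have $\Upsilon$ between them.
\end{itemize}
This event belongs to $\CF_B$. Let $T_B$ be the event that every traversal of $(\ell,\ell')$ contains a passage of $B$.

\begin{lemma}\label{le:insert}
For all $s,p>0$ there is $c>0$ such that, for every $[0,1]$-valued $f$ with $\nu(f)\ge p$,
\[
\E[f(\omega_{B^\circ})\one_{T_B}\mid\CF_B]\ge c\quad\text{when $B$ is $s$-eligible}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1. Domains close to $R$.} Let $G'$ be the event that the pairing is horizontal and every path in $\Upsilon$ from the left arc to the right arc contains a passage. We claim that $R$ has a neighborhood $\mathcal U$, independent of $f$, such that
\begin{equation}\label{eq:near}
\E_\xi[f(\omega_{B^\circ})\one_{G'}]\ge p/4\quad\text{for }\xi\in\mathcal U.
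\end{equation}
Proposition~\ref{pr:mcle}(iii) does not see the boundary, so we first replace $G$ by an interior event.

Take conformal maps $\psi\colon R\to\xi$ which tend to the identity as $\xi\to R$. Let $H$ be the event that the preimage of the chords comes within $3\delta$ of every point of the middle third of some side of $R$. This event is closed, and the chords contain no boundary segment. By Proposition~\ref{pr:mcle}(ii) we can fix a small $\delta$ so that $\p_\xi[H]\le p/4$ for $\xi$ near $R$.

Let $W\subseteq R$ be a closed concentric square at distance less than $\delta$ from $\partial R$. Let $G_W$ be the event that $\Upsilon\cap W\cap\{|\re z|\le2\}\subseteq\{|\im z|\le1\}$ and that $\Upsilon\cap W$ comes within $\delta$ of every point of the middle third of the right side. On $G$ the gasket accumulates at all these points, so $\p_R[G\setminus G_W]\le p/4$ if $W$ is large enough. By Proposition~\ref{pr:mcle}(iii), $\E_\xi[f(\omega_{B^\circ})\one_{G_W}]\ge p/2$ for $\xi$ near $R$.

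It remains to check that $G_W\setminus H\subseteq G'$ for $\xi$ near $R$. If the pairing were not horizontal, a chord would separate $\Upsilon$ from the right arc, and $G_W$ would force $H$. Now take a path in $\Upsilon$ from the left arc to the right arc. Its preimage has a segment which crosses the band $\{|\re z|\le3/2\}$ and stays in it. This segment cannot remain within $2\delta$ of the top or bottom side, since the chord between it and that side would force $H$. Its image therefore visits $W\cap\{|\re z|\le2\}$. By $G_W$ and connectedness, the image stays in $[-2,2]\times[-1,1]$, so it contains a passage. This proves \eqref{eq:near}.

\emph{Step 2. Steering.} Condition on $\CF_B$, and let $\eta\subseteq\ell$ and $\eta'\subseteq\ell'$ be chords as in the definition of eligibility. No chord separates them, so we can draw $\pi_B$ by disjoint simple crosscuts as follows. Each of the four ends of $\eta,\eta'$, followed from its marked point, reaches $\partial R$ just after a corner and runs clockwise along $\partial R$ to the next corner. The ends of $\eta$ finish at the upper corners and those of $\eta'$ at the lower corners. The middle parts of $\eta,\eta'$ lie in $R$, and nothing else enters $R$.

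Reveal the other chords, and then the four ends, each until it first comes near its final corner. If the four gaps in the drawing are small and the revealed curves are close to it, the remaining marked domain $\xi$ lies in $\mathcal U$. This has positive probability by Lemma~\ref{le:support}. In uniformizing coordinates, closeness to the drawing is an open condition, and one drawing serves all marked domains near $\xi_B$. By Proposition~\ref{pr:mcle}(ii) and compactness, the probability is thus at least some $c'(s,p)>0$.

Given the revealed curves, the configuration in $\xi$ has law $\p_\xi$ conditioned on the horizontal pairing. This conditioning can only increase the left side of \eqref{eq:near}. The upper chord lies in $\ell$ and the lower one in $\ell'$, so every traversal crosses $\xi$ between its left and right arcs. Hence $G'$ implies $T_B$, and we can take $c=c'p/4$.
\end{proof}

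For $B$ of radius $r$, use \eqref{eq:local} to write
\[
\p[\text{every passage of $B$ has a $\tau$-shortcut in $B^\circ$}\mid\Gamma_\D]=f_{r,\tau}(\omega_{B^\circ}).
\]
Put $q(r,\tau)=\nu(f_{r,\tau})$, and define $\widetilde q$ in the same way with the metrics exchanged.

\begin{lemma}\label{le:either}
There are $p,c_0>0$ such that $q(2^{-j},c_0t_j)\vee\widetilde q(2^{-j},c_0t_j)\ge p$ for all large $j$.
\end{lemma}

\begin{proof}
Under $\p_R$, with positive probability each chord goes from its left corner to near $-5/2$, follows the real axis closely to near $5/2$, and goes on to its right corner, and the two chords touch near $0$. This follows from Lemma~\ref{le:support} and, for the touching, \cite[Lemma~2.5]{MW17}. Then $G$ occurs, and the contact points near $0$ lie on every passage. So there are $p,\rho>0$ such that, with $\nu$-mass at least $3p$, two points $a,b$ with $|a-b|\ge\rho$ lie on every passage.

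Necks exist by Proposition~\ref{pr:necks}, so some dyadic disk $B_0$ is $s$-eligible with positive probability, for some $s$ and some pair of strands. Applied to indicator functions, Lemma~\ref{le:insert} shows that $\nu$ is absolutely continuous with respect to the law of $\omega_{B_0^\circ}$. Applying the kernel of a smaller scale to $\omega_{B_0^\circ}$ produces the internal metrics of a rescaled pair $(\Fd_\lambda,\Ft_\lambda)$. Proposition~\ref{pr:apriori}(iii) and \eqref{eq:t} therefore give $c_0>0$ such that, for all large $j$, under $\nu$ and the kernel for $B$ of radius $2^{-j}$,
\[
\Fd^{B^\circ}(a,b)\vee\Ft^{B^\circ}(a,b)\ge c_0t_j\quad\text{whenever }|a-b|\ge\rho,
\]
outside an event of mass $p$.

Both properties hold with mass at least $2p$. If the maximum is attained by $\Fd$, the segment of any passage between $a$ and $b$ is a $c_0t_j$-shortcut. Otherwise the same is true with the metrics exchanged. Hence $q+\widetilde q\ge2p$.
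\end{proof}

\subsection{Shortcuts on all crossings}

\begin{lemma}\label{le:all}
Let $p,\delta>0$, and let $\CB'$ be a finite set of dyadic disks with closures in $\D\setminus\{0\}$. There is $k\in\N$, independent of the metrics, such that the following holds. If $U\in\CB'$ has radius $2^{-i}$ and $q(2^{-i-k},\tau)\ge p$, then with probability at least $1-\delta$ every simple path in $\Upsilon$ crossing $U\setminus\frac12U$ has a $\tau$-shortcut in $U$.
\end{lemma}

\begin{proof}
A pair of strands is specified by a dyadic disk $O$ and two numbers, so there are countably many choices. Outside an event of probability $\delta/3$, the necks which Proposition~\ref{pr:necks}(ii) gives for the disks $U\in\CB'$ belong to a deterministic finite list, say of length $m$. Fix an entry of the list, and let $N_l$ be its number of $s$-eligible grid disks of level $l$.

\emph{Step 1. There are many eligible disks.} The separation of $B$ is determined by $\omega'_B$, and for fixed $B$ its probability tends to $1$ as $s\to0$. Put $\epsilon=\delta/(9m)$. By Lemma~\ref{le:scales} we can fix $s$ so that almost surely, for each $x\in\Upsilon$, the levels $l$ at which $B_l(x)$ is not $s$-separated have upper density at most $\epsilon$.

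Suppose that our pair is a neck. Given $N$, pick $2N$ points $w\in\frac12O$ where its strands meet. For large $l$ the disks $B_l(w)$ are distinct. Each is $s$-eligible if it is $s$-separated, because a chord separating the two chords through $w$ would visit $w$ a third time. So $\{l:N_l<N\}$ has upper density at most $2\epsilon$. By Fatou's lemma,
\begin{equation}\label{eq:many}
\limsup_{n\to\infty}\frac1n\sum_{l<n}\p[\text{the pair is a neck and }N_l<N]\le2\epsilon.
\end{equation}

\emph{Step 2. One of them gives a shortcut.} Suppose $q(2^{-l},\tau)\ge p$. Call a grid disk $B$ of level $l$ with $4B\subseteq\frac12O$ \emph{successful} if $T_B$ occurs and every passage of $B$ has a $\tau$-shortcut in $B^\circ$. Given $\Gamma_\D$, these events are independent, with probabilities $p_B=\one_{T_B}f_{2^{-l},\tau}(\omega_{B^\circ})$.

Let $Z=\prod_B(1-p_B)$. Let $Z_B$ be the same product restricted to the disks $B'$ that are far from $B$, in the sense that $4B'\cap4B=\emptyset$. Then $Z\le Z_B$. Moreover $Z_B$ is $\CF_B$-measurable, since the connections through $\xi_B$ are determined by $\pi_B$. With $c=c(s,p)$ from Lemma~\ref{le:insert},
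\[
c\,\E[ZN_l]\le\sum_B\E[Z_B\,p_B]\le C_0
\]
for an absolute constant $C_0$. Indeed, the sum is the expected number of successful disks having no successful disk far from them, and such disks are all close to one another. Therefore
\[
\p[\text{no disk is successful and }N_l\ge N]\le\frac{C_0}{cN}.
\]

Choose $N$ so that this is at most $\delta/(3m)$. Summing \eqref{eq:many} over the list gives one $k$ for which the probabilities in \eqref{eq:many}, each taken at the level $l=i+k$ of its disk $U$, add up to at most $3m\epsilon=\delta/3$. A successful disk gives a shortcut on every traversal of its neck, so the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:good}]
By Lemma~\ref{le:either}, after exchanging the metrics if necessary, the set $J_0=\{j:q(2^{-j},c_0t_j)\ge p\}$ has upper density at least $1/2$. Take $\delta$ and $\CB$ from Lemma~\ref{le:scales}.

Cover $\{1/4\le|z|\le2\}$ by disks $B(v,2^{-6})$, where $v$ ranges over a set of $m$ dyadic points of this annulus. For a grid disk $B=B(z,2^{-j})$ put $B^v=B(z+2^{-j}v,2^{-j-5})$. Apply Lemma~\ref{le:all} to the disks $B^v$, $B\in\CB$, with error $\delta/(2m)$. This gives $k$, and we let $J=\{j:j+5+k\in J_0\}$.

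For $B$ of level $j$, say that $B^v$ \emph{fails} unless both of the following hold.
\begin{enumerate}[(a')]
\item $\Upsilon\cap\frac12B^v$ is covered by $M_0$ sets, each of diameter at most $2^{-j-7}$ for $\dpath$ and at most $t_j$ for $\Fd^{B^v}$ and $\Ft^{B^v}$.
\item If $j\in J$, every simple path in $\Upsilon$ crossing $B^v\setminus\frac12B^v$ has a $c_0t_{j+5+k}$-shortcut in $B^v$.
\end{enumerate}
Let $E_B$ be the event that some $B^v$ fails. By \eqref{eq:local}, the quantity $1\wedge\sum_v\p[B^v\text{ fails}\mid\Gamma_\D]$ has the form $f_j(\omega'_B)$, and \eqref{eq:product} holds.

Now let $B\in\CB$ have level $i\le j$, and put $\lambda=2^{i-j}$. Then $f_j(\omega'_B)$ is the same quantity computed in $B$ for the pair $(\Fd_\lambda,\Ft_\lambda)$, keeping the thresholds $t_j$ and $c_0t_{j+5+k}$. For each $v$, property (b') fails with probability at most $\delta/(2m)$ by the choice of $k$ and $J$.

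For (a'), apply Proposition~\ref{pr:apriori}(iii) to each metric. First choose $c$ so small that $c\,\Fm(\lambda)\le t_j$ and that, with high probability, crossing $B^v\setminus\frac12B^v$ costs more than $c\,\Fm(\lambda)$. Then choose $\rho\le2^{-i-7}$ so that, with high probability, sets of $\dpath$-diameter at most $\rho$ have $\Fd_\lambda$-diameter at most $c\,\Fm(\lambda)$. For such subsets of $\frac12B^v$ the geodesics stay in $B^v$, so the bound also holds for the internal metric. Since $\Upsilon$ is compact, (a') fails with probability at most $\delta/(2m)$ for some $M_0$ independent of $j$.

Thus $\E[f_j(\omega'_B)]\le\delta$, and Lemma~\ref{le:scales} applies. For $B=B_j(x)$, the disks $\frac12B^v$ cover $A_j(x)$, and every crossing of $A_j(x)$ crosses some $B^v\setminus\frac12B^v$. By \eqref{eq:t}, if $M$ is large then $j$ is good for $x$ whenever $E_B$ does not occur.
\end{proof}

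\section{Metrics are ordered}\label{se:order}

In this section we prove Theorem~\ref{th:order}. Take $\epsilon=\epsilon(\zeta)$ from Lemma~\ref{le:measure} below, and label the metrics and choose $M,J$ as in Proposition~\ref{pr:good}. Put
\[
K=M/(1-2^{-\zeta/2}).
\]
We fix a realization for which the conclusion of that proposition and the H\"older bounds hold. Nothing else about \cle{} is used.

\begin{proposition}\label{pr:density}
Let $\gamma\colon[0,T]\to\Upsilon$ be a $\Fd$-geodesic parameterized by length. Let $\sigma$ be a finite measure on $[0,T]$ such that
\begin{equation}\label{eq:sigma}
\sigma(\gamma^{-1}(E))\le\diam_\Fd(E)\vee\diam_{\Ft}(E)\quad\text{for all closed }E\subseteq\Upsilon.
\end{equation}
Then $\sigma$-almost every $u$ lies in arbitrarily short relatively open intervals $I\subseteq[0,T]$ which contain times $a<b$ with
\[
\sigma(I)\le2KM(b-a)\quad\text{and}\quad\Ft(\gamma(a),\gamma(b))\le b-a.
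\]
\end{proposition}

The proof requires passing from annuli to balls. If a ball has much more mass than $t_j$ and its outer annulus does not, then the next ball has an even larger excess. Only exceptional annuli can undo this growth, and around a typical point they cannot undo much.

\begin{lemma}\label{le:measure}
There is $\epsilon\in(0,1/10)$, depending only on $\zeta$, with the following property. Let $\mu$ be a nonzero finite measure on $\D$, and put $b_j(x)=\mu(B(x,2^{-j}))$. Suppose that for all large $n$ and $\mu$-almost all $x$,
\[
b_n(x)\le2^{-\zeta n}\quad\text{and}\quad\#\{0\le j<n:\mu(A_j(x))>Mt_j\}\le\epsilon n.
\]
If $X$ has law $\mu/\mu(\D)$, then for all large $n$,
\[
\E\big[\#\{0\le j<n:b_j(X)>Kt_j\}\big]\le n/5.
\]
\end{lemma}

\begin{proof}
Write $b_j=b_j(X)$ and $h_j=\log_2(b_j/b_{j+1})\ge0$. Tile the plane by squares of side $2^{-j-2}$. If $x$ lies in a square, then $b_{j+1}(x)$ is at least the mass of that square, and $b_j(x)$ is at most the mass of the $9\times9$ block around it. Hence $\E[2^{h_j}]\le81$. Since $h^2\le2^{h+1}$ for $h\ge0$, we get $\E[h_j^2]\le13^2$.

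Call $j$ \emph{exceptional} if $b_j-b_{j+1}>Mt_j$, and \emph{heavy} if $b_j>Kt_j$. Let $e_j=h_j$ if $j$ is exceptional, and $e_j=0$ otherwise. The choice of $K$ gives
\begin{equation}\label{eq:heavy}
h_j\le\zeta/2+e_j\quad\text{for heavy }j.
\end{equation}
Let $\Lambda\ge2$ be an integer, $N=\Lambda n$, and $S=\sum_{0\le j<N}e_j$. By the Cauchy--Schwarz inequality, $\E[S]\le13\sqrt\epsilon\,N$. Let $Y$ be the number of heavy $j\in[0,n)$.

Suppose first that some $n'\in[n,N)$ is not heavy. Put $g_j=\max(0,\log_2(b_j/(Kt_j)))$. By \eqref{eq:heavy} and $t_{j+1}\le2^{-\zeta}t_j$,
\[
g_{j+1}-g_j\ge(\zeta/2)\one_{\{j\text{ heavy}\}}-e_j.
\]
Summing over $0\le j<n'$ and using $g_{n'}=0$, we obtain $Y\le2S/\zeta$.

Otherwise all $j\in[n,N)$ are heavy. As $b_{-1}=\mu(\D)$, \eqref{eq:heavy} gives
\[
\zeta N\le-\log_2b_N\le-\log_2\mu(\D)+\sum_{-1\le j<n}h_j+\frac{\zeta N}{2}+S.
\]
By Markov's inequality, this has probability at most $(26/\zeta)(\Lambda^{-1}+\sqrt\epsilon)+o(1)$. Combining the two cases,
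\[
\E[Y]/n\le(26/\zeta)\big(\Lambda\sqrt\epsilon+\Lambda^{-1}+\sqrt\epsilon\big)+o(1).
\]
Choose $\Lambda$ large and then $\epsilon$ small.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:density}]
Suppose that the conclusion fails on a set $Z$ with $\sigma(Z)>0$. Let $\mu$ be the image of $\sigma|_Z$ in the plane under $\gamma$. We check the hypotheses of Lemma~\ref{le:measure}.

If $j$ is good for $x$, then $\mu(A_j(x))\le Mt_j$ by (a) and \eqref{eq:sigma}. Also, for large $n$ each $x\in\Upsilon$ has a good index $j\in[3n/4,n)$. Since $\Upsilon$ is path-connected, every point of $\Upsilon\cap B(x,2^{-j})$ is joined to $A_j(x)$ inside this ball. By (a), the set $\Upsilon\cap B(x,2^{-j})$ is then covered by $M$ sets of $\dpath$-diameter at most $5\cdot2^{-j}$. The H\"older bounds and \eqref{eq:sigma} give $b_n(x)=O(2^{-3\zeta n/2})$, uniformly in $x$. So the lemma applies.

For infinitely many $n$ we have $|J\cap[0,n)|\ge2n/5$. For these $n$, the expected number of $j\in J\cap[0,n)$ that are good for $X$ and satisfy $b_j(X)\le Kt_j$ is at least $2n/5-n/10-n/5=n/10$. With positive probability there are therefore infinitely many such $j$. By the Lebesgue density theorem for measures on the line, we can choose a $\sigma$-density point $u\in Z$ of $Z$ such that $x=\gamma(u)$ has infinitely many such $j$.

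For these $j$, let $I_j$ be the component of $\gamma^{-1}(B(x,2^{-j}))$ containing $u$. These intervals shrink to $u$. For large $j$,
\[
\sigma(I_j)\le2\sigma(I_j\cap Z)\le2b_j(x)\le2Kt_j.
\]
Moreover the simple path $\gamma|_{\overline{I_j}}$ crosses $A_j(x)$. By (b), it has a shortcut $\gamma[a,b]$, so that $b-a\ge t_j/M$ and $\Ft(\gamma(a),\gamma(b))\le b-a$. The shortcuts constructed in Section~\ref{se:good} may be taken inside $A_j(x)$, by using a disk $\frac12B^v$ that contains a point of the crossing on the middle circle. Thus $a,b\in I_j$, contradicting $u\in Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:order}]
Let $\gamma\colon[0,T]\to\Upsilon$ be a $\Fd$-geodesic parameterized by length. Put
\[
f(u)=\Ft(\gamma(0),\gamma(u)),\qquad F(u)=\max_{[0,u]}f.
\]
We apply Proposition~\ref{pr:density} twice.

First take $\sigma=dF$. This measure has no atoms and is carried by $\{f=F\}$. For $u<u'$ in this set, $\sigma([u,u'])=f(u')-f(u)\le\Ft(\gamma(u),\gamma(u'))$, which gives \eqref{eq:sigma}. So $\sigma$-almost all of $[0,T]$ is covered by relatively open intervals with $\sigma(I)\le2KM|I|$. Any compact subset of their union has a subcover in which no point is covered more than twice. Hence $f(T)\le\sigma([0,T])\le4KMT$. As $\gamma$ is arbitrary, $\Ft\le4KM\,\Fd$. In particular, $f$ is Lipschitz.

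Now let $\sigma$ be Lebesgue measure, which satisfies \eqref{eq:sigma} because $\gamma$ is a geodesic. At almost every $u$, the function $f$ is differentiable and the conclusion of Proposition~\ref{pr:density} holds. Since $|I|\le2KM(b-a)$, we have
\[
b-a\ge f(b)-f(a)=f'(u)(b-a)+o(b-a)\quad\text{as }|I|\to0.
\]
So $f'\le1$ almost everywhere, and $f(T)\le T$. This says that $\Ft\le\Fd$.
\end{proof}

\section{Uniqueness and the exponent}\label{se:end}

We now deduce the two remaining theorems.

\begin{proof}[Proof of Theorem~\ref{th:unique}]
Let $\Fd,\Ft$ be conditionally independent weak geodesic \cle{} metrics. Let $c\in[0,\infty]$ be the infimum of those $a>0$ for which $\Ft\le a\Fd$ almost surely. For $0<a<c$, Theorem~\ref{th:order} applied to $a\Fd$ and $\Ft$ gives $\Ft\ge a\Fd$ almost surely. Both metrics are finite and positive off the diagonal, so
\begin{equation}\label{eq:prop}
\Ft=c\,\Fd\ \text{ almost surely},\qquad c\in(0,\infty).
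\end{equation}

A geodesic \cle{} metric is a weak one. Indeed, covering $\C\setminus\overline U$ by disks shows that $\Fd^{\C\setminus\overline U}$ is determined by $\Gamma\setminus\Gamma_{U^*}$, so the Markovian property follows from that of the loops. Thus \eqref{eq:prop} proves the second assertion.

For the first, let $\Ft$ be a conditionally independent copy of a weak metric $\Fd$. The two diameters have the same law, so $c=1$. Hence $\Fd$ is determined by $\Gamma$. The conditional law of $\Fd^U$ given $\Gamma$ is thus a point mass. By the axioms it depends only on $(U^*,\Gamma_{U^*})$ and commutes with translations. This defines the functions $F^U$ and shows that they are translation invariant.

By \eqref{eq:prop}, $\Fd_\lambda=c(\lambda)\Fd$ for $\lambda\in(0,1]$. The function $c(\lambda)$ is multiplicative and equals $\Fm(\lambda)/\Fm(1)$, so it is bounded by Proposition~\ref{pr:apriori}(ii). A bounded multiplicative function on $(0,1]$ is at most $1$, hence monotone, hence a power $\lambda^\alpha$. The same proposition gives $\alpha\in[\ddbl,\dsle]$. Passing to internal metrics yields scale covariance for $\lambda\le1$. For $\lambda>1$ it is the same identity read backwards.
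\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:exponent}]
Proportional metrics have the same exponent, so only $\alpha\ge1$ remains to be shown. Suppose $\alpha<1$, and apply Proposition~\ref{pr:good} with $\Ft=\Fd$, for which $t_j\asymp2^{-\alpha j}$. Let $\gamma\colon[0,T]\to\Upsilon$ be a nonconstant geodesic parameterized by length, and let $u<T$. By (b), for infinitely many $j$ the geodesic needs time at least $t_j/M$ after $u$ to leave $B(\gamma(u),2^{-j})$. Since $2^{-j}=o(t_j)$, the continuous function $|\gamma(\cdot)-\gamma(0)|$ has nonpositive lower right Dini derivative everywhere. It is therefore identically zero, which is impossible.
\end{proof}

\end{document}
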